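# Accelerated Jacobian sketching and the optimal complexity of block-gradient methods with a nonseparable regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanzely and Richtárik proved a single linear-convergence theorem for variance reduction with arbitrary Jacobian sketches. We prove an accelerated theorem for arbitrary sketches, with square-root dependence on the condition number and under a weaker growth assumption. The method has one loop and needs no periodic full gradients.

As an application we determine, in the ill-conditioned regime, the complexity of minimizing $\frac1n\sum_j f_j+\psi$ from block partial gradients when $\psi$ is not separable. With block Lipschitz constants $L_{ij}$ and strong convexity $\sigma$, it is
$$\Theta\Big(\frac1{\sqrt{n\sigma}}\sum_j\Big(\sum_i L_{ij}^{1/3}\Big)^{3/2}\log\frac1\varepsilon\Big).$$
The lower bound holds for all randomized algorithms, even when $\psi$ is known explicitly.

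## 1. Introduction

### 1.1 Setting

We minimize
$$F=f+\psi,\qquad f=\frac1n\sum_{j=1}^n f_j,$$
over $\mathbb R^d$. The function $\psi$ is proper, closed and convex. Each $f_j$ is convex and $M_j$-smooth:
$$0\le f_j(y)-f_j(x)-\langle\nabla f_j(x),y-x\rangle\le\tfrac12\|y-x\|_{M_j}^2 .$$
We assume that minimizers exist, and write $\operatorname{dist}(x)$ for the distance from $x$ to the set of minimizers. *Quadratic growth* means
$$F(x)-F^*\ge\tfrac\sigma2\operatorname{dist}^2(x)\quad\text{for all }x.\tag{QG}$$

Give $\mathbb R^{d\times n}$ the inner product $\langle X,Y\rangle=\frac1n\sum_j\langle X_j,Y_j\rangle$, where $X_j$ is column $j$. Define
$$Ax=[x,\dots,x],\qquad A^*X=\frac1n\sum_jX_j,\qquad (MX)_j=M_jX_j,$$
$$h(X)=\frac1n\sum_jf_j(X_j),\qquad G(X)=\nabla h(X)=[\nabla f_1(X_1),\dots,\nabla f_n(X_n)].$$
Then $f=h\circ A$, the function $h$ is convex and $M$-smooth, and $G(Ax)$ is the Jacobian at $x$.

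A *sketch* is a random pair $(S,U)$ of linear operators on $\mathbb R^{d\times n}$, where $S$ is an orthogonal projector and $\mathbb EU=I$. The two operators may be dependent. Each iteration draws an independent copy of the pair. We put $P=\mathbb ES$.

### 1.2 Previous results

The method GJS of Hanzely and Richtárik [1] is
$$x^+=\operatorname{prox}_{\alpha_0\psi}\big(x-\alpha_0A^*[J+U(G(Ax)-J)]\big),\qquad J^+=J+S(G(Ax)-J).$$
It contains SAGA, SEGA, L-SVRG and many other methods. Their main theorem reads as follows in our normalization, with their default choice $\mathcal R=0$ of an auxiliary operator.

**Theorem HR** ([1, Theorem 5.1]). *Suppose that the minimizer $x^*$ is unique and that*
$$f(x^*)\ge f(x)+\langle\nabla f(x),x^*-x\rangle+\tfrac\sigma2\|x-x^*\|^2\quad\text{for all }x.\tag{1}$$
*Let $(M^\dagger)^{1/2}$ and a linear operator $B$ commute with $S$. Put $V(X)=\mathbb E\|A^*UX\|^2$. Suppose that for all $X$, with $Z=(M^\dagger)^{1/2}X$,*
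$$2\alpha_0V(X)\le\|BZ\|_P^2-\alpha_0\sigma\|BZ\|^2,\qquad 2\alpha_0V(X)+\|BZ\|_P^2\le\|Z\|^2.\tag{2}$$
*Then a Lyapunov function dominating $\|x^k-x^*\|^2$ contracts in expectation by the factor $1-1/T$, where $T=1/(\alpha_0\sigma)$.*

Accelerated rates have since been obtained, or were already known, for particular sketches. We omit logarithmic factors in this list.

* **Full refreshes.** ASVRCD [2] and loopless Katyusha [4], both descended from Katyusha [3], recompute the whole gradient with probability $\rho$. They need $1/\rho+\sqrt{L/\sigma}+\sqrt{\mathcal L/(\rho\sigma)}$ iterations, where $L$ is a smoothness constant and $\mathcal L$ a variance constant. ASVRCD is the best result I know for coordinate sketches with a general nonseparable $\psi$. For $n=1$ and $b$ blocks with Lipschitz constants $L_i$, sampled one at a time, it gives $b+\sqrt b\sum_i\sqrt{L_i/\sigma}$ block gradients.
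* **Whole columns.** SAGA-type methods were accelerated in [5, 6]. For $\psi=0$ and $L_j$-smooth $f_j$, Jin, Sidford and Tian [7] obtain $n+\sum_j\sqrt{L_j/(n\sigma)}$.
* **Blocks, without a nonseparable proximal term.** For $n=1$ and $\psi=0$ the rate is $\sum_i\sqrt{L_i/\sigma}$ [8]. It is optimal within a restricted class of algorithms [10]. For separable $\psi$ and $L_i\equiv L$ the rate is $b\sqrt{L/\sigma}$ [9]. Nguyen et al. [11] recently obtained blockwise square-root rates for smooth saddle problems under joint diagonal smoothness. They have no proximal term, and their lower bounds are for span algorithms.

### 1.3 New results

1. **Theorem 1** accelerates every sketch with $P\succ0$ and $\mathbb E\|U\|^2<\infty$, for every $\psi$. It needs only (QG), and the minimizer need not be unique. Without (QG) it gives an $O(1/k^2)$ rate.
2. **Theorem 2** shows that whenever Theorem HR gives complexity $T$, we obtain $O(\sqrt{T/\rho})$, where $\rho\ge\max\{1/T,\lambda_{\min}(P)\}$. This is never worse up to an absolute constant. For a fixed sketch with $P\succ0$ it is a quadratic improvement.
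3. **Theorems 3 and 4** give matching upper and lower bounds for block partial gradients. For $n=1$ the complexity is $(\sum_iL_i^{1/3})^{3/2}/\sqrt\sigma$. This improves the single-block ASVRCD bound by a factor of up to $\sqrt b$. For equal constants it is $b^{3/2}\sqrt{L/\sigma}$, so nonseparability provably costs a factor $\sqrt b$.

To my knowledge, the general accelerated theorem and both sides of the cube-root formula are new.

The results have two limits. The comparison in Theorem 2 does not cover $\mathcal R\ne0$ in [1], which encodes prior knowledge of the optimal Jacobian, as in SGD-star. The lower bound uses high-dimensional blocks and concerns the ill-conditioned regime specified in Theorem 4.

## 2. The method and the main theorem

Let $\Pi$ be any orthogonal projector whose range contains $\operatorname{dom}\psi-\operatorname{dom}\psi$. The choice $\Pi=I$ is always allowed; this refinement comes from [2].

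**Assumption A.** A self-adjoint operator $W\succeq0$ commutes with $S$ almost surely and satisfies $WMW\preceq W$. Constants $L>0$, $\rho\in(0,1]$ and $\omega\ge0$ satisfy
$$\Pi A^*MA\Pi\preceq LI,\qquad PW\succeq\rho W,\qquad \mathbb E\|\Pi A^*(U-I)X\|^2\le\omega\|X\|_{PW}^2\quad\text{for all }X.$$

If $M\succ0$ commutes with $S$, the natural choice is $W=M^{-1}$. A small multiple of the identity always meets the first two requirements on $W$. Hence Assumption A can be satisfied whenever $P\succ0$ and $\mathbb E\|U\|^2<\infty$.

The constant $\omega$ compares the variance in each direction with the refresh rate *in that direction*. Using only the smallest refresh rate would not give the optimal bounds of Section 5.

**Algorithm AGJS.** Start with $y^0=z^0=x^0\in\operatorname{dom}\psi$ and any $\bar J^0=J^0$. Write
$$Y=Ay-\tfrac14W(J-\bar J).$$
One iteration with parameters $\theta,\alpha,\beta$ is
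$$\begin{aligned}
v&=(1-\beta)z+\beta y, & X&=(1-\theta)Y+\theta Av,\\
\Delta&=G(X)-J, & g&=A^*(J+U\Delta),\\
z^+&=\operatorname{prox}_{\alpha\psi}(v-\alpha g), & y^+&=(1-\theta)y+\theta z^+,\\
J^+&=J+S\Delta, & \bar J^+&=(1-\theta)\bar J+\theta J .
\end{aligned}$$

Only $SG(X)$ and $A^*UG(X)$ are evaluated. The choice $\theta=1$, $\beta=0$ is exactly GJS.

The sequences $y$ and $z$ follow a standard accelerated scheme [12]. The new ingredient is the displacement $-\frac14W(J-\bar J)$ of the query point. It produces a decrease proportional to $\|\Delta\|_{PW}^2$, which pays for the variance. It plays the role of the negative momentum in [3, 6] and of the memory correction in [11].

As in [5, 6], each $f_j$ is evaluated at its own point $X_j$. For sketches that sample entries, rows or columns, the number of partial derivatives per iteration is the same as for GJS. Section 4 also gives a variant that sketches only ordinary Jacobians $G(Ax)$.

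Fix a minimizer $x^*$ and put $G^*=G(Ax^*)$. Define
$$\tilde h(X)=h(X)-h(Ax^*)-\langle G^*,X-Ax^*\rangle,\qquad \tilde\psi(x)=\psi(x)-\psi(x^*)+\langle A^*G^*,x-x^*\rangle,$$
$$\Phi=\tilde h(Y)+\tilde\psi(y)+\tfrac18\|J-G^*\|_W^2+\tfrac18\|\bar J-G^*\|_W^2 .$$
Both $\tilde h$ and $\tilde\psi$ are nonnegative, the latter because $-A^*G^*\in\partial\psi(x^*)$.

**Theorem 1.** *Let Assumption A hold. Then $F(y^k)-F^*\le2\Phi^k$ for all $k$, and the following statements hold.*

*(a) Assume (QG), and choose*
$$\theta=\min\Big\{\frac\rho{16},\sqrt{\frac\sigma{8L}},\sqrt{\frac{\sigma}{64\omega}}\Big\},\qquad\alpha=\frac{2\theta}\sigma,\qquad\beta=\frac\theta2 .$$
*Then $\Psi=\Phi+\frac\sigma4\operatorname{dist}^2(z)$ satisfies $\mathbb E\Psi^k\le(1-\theta/2)^k\Psi^0$. If $J^0=G(Ax^0)$, then*
$$\mathbb EF(y^k)-F^*\le4(1-\theta/2)^k\,(F(x^0)-F^*).$$
*The iteration complexity is therefore*
$$O\Big(\Big(\frac1\rho+\sqrt{\frac{L+\omega}{\sigma}}\Big)\log\frac1\varepsilon\Big).$$

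*(b) Without (QG), put $\eta=1/\max\{4L,32\omega\}$ and $k_0=32/\rho$. Choose $\theta_k=2/(k+k_0)$, $\alpha_k=\eta/\theta_k$ and $\beta=0$. Then*
$$\mathbb EF(y^k)-F^*\le\frac{2k_0^2\Phi^0+4\operatorname{dist}^2(x^0)/\eta}{(k+k_0-1)^2}.$$

For $S=U=I$ we have $\omega=0$, and we recover the rate of accelerated proximal gradient descent. If $S=I$ with probability $\rho$ and $S=0$ otherwise, a variance bound $\mathcal L\|X\|_W^2$ gives $\omega=\mathcal L/\rho$. This is the form of the ASVRCD rate.

## 3. Proof of Theorem 1

**Normalization.** Replace $h,\psi,J,\bar J$ by $\tilde h,\tilde\psi,J-G^*,\bar J-G^*$. This leaves $\Delta,X,Y,y,z$ unchanged and replaces $F$ by $F-F^*$. So we may assume that $h,\psi\ge0$ and $F^*=0$. Every minimizer $u$ then satisfies $h(Au)=\psi(u)=0$ and $G(Au)=0$.

For all $X,X'$ we have
$$h(X')\ge h(X)+\langle G(X),X'-X\rangle+\tfrac12\|G(X')-G(X)\|_W^2.\tag{3}$$
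To see this, let $\phi=h-\langle G(X),\cdot\rangle$, which is minimized at $X$, and let $Z=\nabla\phi(X')$. Smoothness and $WMW\preceq W$ give
$$\phi(X)\le\phi(X'-WZ)\le\phi(X')-\tfrac12\|Z\|_W^2,$$
which is (3). Taking $X=Ax^*$ in (3) shows that $\|G(X')\|_W^2\le2h(X')$.

**The potential bounds the objective.** Let $E=J-\bar J$, so that $Ay=Y+\frac14WE$. Then
$$\begin{aligned}
h(Ay)&\le h(Y)+\tfrac14\langle G(Y),E\rangle_W+\tfrac1{32}\|E\|_W^2\\
&\le h(Y)+\tfrac12\|G(Y)\|_W^2+\tfrac1{16}\|E\|_W^2\\
&\le2h(Y)+\tfrac18\|J\|_W^2+\tfrac18\|\bar J\|_W^2 .
\end{aligned}$$
Hence $F(y)\le2\Phi$.

**Lemma 1 (proximal step).** *Let $v\in\operatorname{dom}\psi$, and let $u$ be the minimizer nearest to $v$. Let $g$ be random with mean $\bar g$. Put $z^+=\operatorname{prox}_{\alpha\psi}(v-\alpha g)$ and $\delta=z^+-v$. If $\theta\alpha L\le\frac14$, then*
$$\begin{aligned}
&\mathbb E\Big[\theta\langle\bar g,\delta\rangle+\theta^2L\|\delta\|^2+\theta\psi(z^+)+\frac\theta{2\alpha}\operatorname{dist}^2(z^+)\Big]\\
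&\qquad\le\theta\langle\bar g,u-v\rangle+\frac\theta{2\alpha}\operatorname{dist}^2(v)+\theta\alpha\,\mathbb E\|\Pi(g-\bar g)\|^2 .
\end{aligned}$$

*Proof.* Optimality of $z^+$, together with $\psi(u)=0$, gives
$$\langle g,z^+-u\rangle+\psi(z^+)\le\frac1{2\alpha}\big(\|v-u\|^2-\|z^+-u\|^2-\|\delta\|^2\big).$$
With $\xi=g-\bar g$,
$$\langle\bar g,\delta\rangle=\langle\bar g,u-v\rangle+\langle g,z^+-u\rangle-\langle\xi,\delta\rangle-\langle\xi,v-u\rangle .$$
The last term has mean zero. Since $\delta=\Pi\delta$, we have $-\langle\xi,\delta\rangle\le\alpha\|\Pi\xi\|^2+\|\delta\|^2/(4\alpha)$. Combine these facts with $\theta L\le1/(4\alpha)$ and $\operatorname{dist}(z^+)\le\|z^+-u\|$, and multiply by $\theta$. ∎

**Lemma 2 (one iteration).** *Let $0<\theta\le\rho/16$, $\theta\alpha\le1/\max\{4L,32\omega\}$ and $\beta\in[0,1]$. Then, conditionally on the current state,*
$$\mathbb E\Big[\Phi^++\frac\theta{2\alpha}\operatorname{dist}^2(z^+)\Big]\le(1-\theta)\Phi+\frac\theta{2\alpha}\operatorname{dist}^2(v).$$

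*Proof.* Write $G=G(X)$ and $\delta=z^+-v$. The points $y,z,v$ stay in $\operatorname{dom}\psi$, so $\|A\delta\|_M^2\le L\|\delta\|^2$. Since $J^+-\bar J^+=(1-\theta)(J-\bar J)+S\Delta$, we have
$$Y^+=X+\theta A\delta-\tfrac14WS\Delta .$$
Smoothness and the inequality $\frac12\|a+b\|_M^2\le\|a\|_M^2+\|b\|_M^2$ give
$$h(Y^+)\le h(X)+\theta\langle A^*G,\delta\rangle+\theta^2L\|\delta\|^2-\tfrac14\langle G,S\Delta\rangle_W+\tfrac1{16}\|S\Delta\|_W^2 .$$
Also,
$$\tfrac18\|J^+\|_W^2=\tfrac18\|J\|_W^2+\tfrac14\langle J,S\Delta\rangle_W+\tfrac18\|S\Delta\|_W^2 .$$
Because $S$ is an orthogonal projector commuting with $W$, we have $\langle G-J,S\Delta\rangle_W=\|S\Delta\|_W^2$. Adding the last two displays therefore gives
$$h(Y^+)+\tfrac18\|J^+\|_W^2\le h(X)+\theta\langle A^*G,\delta\rangle+\theta^2L\|\delta\|^2+\tfrac18\|J\|_W^2-\tfrac1{16}\|S\Delta\|_W^2.\tag{4}$$

Now $\mathbb E\|S\Delta\|_W^2=\|\Delta\|_{PW}^2$ and $\mathbb Eg=A^*G$. Assumption A gives $\theta\alpha\,\mathbb E\|\Pi(g-A^*G)\|^2\le\frac1{32}\|\Delta\|_{PW}^2$. Take expectations in (4) and apply Lemma 1:
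$$\begin{aligned}
&\mathbb E\Big[h(Y^+)+\tfrac18\|J^+\|_W^2+\theta\psi(z^+)+\frac\theta{2\alpha}\operatorname{dist}^2(z^+)\Big]\\
&\qquad\le h(X)+\theta\langle G,Au-Av\rangle+\frac\theta{2\alpha}\operatorname{dist}^2(v)+\tfrac18\|J\|_W^2-\tfrac1{32}\|\Delta\|_{PW}^2 .
\end{aligned}\tag{5}$$

We have $\theta(Au-Av)=\theta(Au-X)+(1-\theta)(Y-X)$. Applying (3) with $X'=Au$ to the first part, and convexity to the second, gives
$$h(X)+\theta\langle G,Au-Av\rangle\le(1-\theta)h(Y)-\tfrac\theta2\|G\|_W^2 .$$
Moreover $\frac1{32}\|\Delta\|_{PW}^2\ge\frac\theta2\|\Delta\|_W^2$, and $\|G\|_W^2+\|\Delta\|_W^2\ge\frac12\|J\|_W^2$. So the right side of (5) is at most
$$(1-\theta)h(Y)+\Big(\frac18-\frac\theta4\Big)\|J\|_W^2+\frac\theta{2\alpha}\operatorname{dist}^2(v).$$
The lemma follows from the convexity bounds
$$\psi(y^+)\le(1-\theta)\psi(y)+\theta\psi(z^+),\qquad\|\bar J^+\|_W^2\le(1-\theta)\|\bar J\|_W^2+\theta\|J\|_W^2.\qquad∎$$

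**Proof of (a).** The parameters satisfy the conditions of Lemma 2, and $\theta/(2\alpha)=\sigma/4$. By (QG), $\frac\sigma4\operatorname{dist}^2(y)\le\frac12F(y)\le\Phi$. Since $\operatorname{dist}^2$ is convex,
$$\tfrac\sigma4\operatorname{dist}^2(v)\le(1-\tfrac\theta2)\tfrac\sigma4\operatorname{dist}^2(z)+\tfrac\theta2\Phi .$$
Lemma 2 now gives $\mathbb E\Psi^+\le(1-\theta/2)\Psi$.

If $J^0=G(Ax^0)$, then $\Phi^0=F(x^0)+\frac14\|G(Ax^0)\|_W^2\le\frac32F(x^0)$. Hence $\Psi^0\le2F(x^0)$, which gives the bound on the objective.

**Proof of (b).** Divide Lemma 2 by $\theta_k^2$, and use $(1-\theta_k)/\theta_k^2\le(k+k_0-1)^2/4$. This shows that
$$\mathbb E\Big[\frac{(k+k_0-1)^2}4\Phi^k+\frac{\operatorname{dist}^2(z^k)}{2\eta}\Big]$$
is nonincreasing in $k$. The claim follows from $F(y^k)\le2\Phi^k$. ∎

## 4. Comparison with the theorem of Hanzely and Richtárik

**Theorem 2.** *Assume the hypotheses of Theorem HR, and put $\mathcal L=1/(4\alpha_0)=\sigma T/4$. Then (QG) holds. Assumption A holds with $\Pi=I$, $L=\mathcal L$ and $\omega=\mathcal L/\rho$, for some $W$ and some $\rho\ge\max\{1/T,\lambda_{\min}(P)\}$. Start from $J^0=G(Ax^0)$. Then:*

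*(a) AGJS reduces the expected objective gap by a factor $\varepsilon$ within $\lceil32\sqrt{T/\rho}\,\log(4/\varepsilon)\rceil$ iterations.*

*(b) A variant does so within $\lceil96\sqrt{T/\rho}\,\log(4/\varepsilon)\rceil$ iterations. In each iteration it uses one $S$-sketch and one $U$-sketch of ordinary Jacobians.*

*Proof.* **Growth.** We use an argument from [13]. Let $\phi(t)=f(x^*+t(x-x^*))-f(x^*)$. Inequality (1) says that $(\phi(t)/t)'\ge\frac\sigma2\|x-x^*\|^2$. Integrating over $(0,1]$ gives $\phi(1)-\phi'(0)\ge\frac\sigma2\|x-x^*\|^2$. Since $-\nabla f(x^*)\in\partial\psi(x^*)$, (QG) follows.

**Assumption A.** Adding the two inequalities in (2) and using Jensen's inequality gives
$$\|A^*X\|^2\le V(X)\le\mathcal L\|X\|_{M^\dagger}^2 .$$
Testing this on matrices with one nonzero column shows that $M\succ0$. Taking $X=M^{1/2}Z$ then gives $A^*MA\preceq\mathcal LI$.

Let $\Lambda$ be the orthogonal projector onto $(\ker B)^\perp$. The space $\ker B$ is invariant under the self-adjoint operator $S$, so $\Lambda$ commutes with $S$. Put
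$$W=M^{-1/2}\Lambda M^{-1/2}.$$
This operator commutes with $S$, and $WMW=W$.

By the first inequality in (2), the positive semidefinite form $Z\mapsto V(M^{1/2}Z)$ vanishes on $\ker B$. Hence, for $X=M^{1/2}Z$,
$$V(X)=V(M^{1/2}\Lambda Z)\le\mathcal L\|\Lambda Z\|^2=\mathcal L\|X\|_W^2.\tag{6}$$
In particular $\Lambda\neq0$. Let $\rho$ be the least eigenvalue of $P$ on the range of $\Lambda$, with eigenvector $Z$. Then $PW\succeq\rho W$. Also $BZ\ne0$ and $PBZ=\rho BZ$, so the first inequality in (2) gives $\rho\ge\alpha_0\sigma=1/T$. By (6), we may take $\omega=\mathcal L/\rho$.

**Part (a).** In Theorem 1(a),
$$2/\theta=\max\{32/\rho,\sqrt{8T},8\sqrt{T/\rho}\}\le32\sqrt{T/\rho}.$$

**Part (b).** We combine a loopless Katyusha anchor $w$ [4] with a sketched estimate of its Jacobian. Set
$$\nu=\frac\rho6,\qquad\theta=\frac14\min\Big\{1,\sqrt{\frac\sigma{\rho\mathcal L}}\Big\},\qquad\alpha=\frac{\theta\nu}\sigma,\qquad\beta=\frac{\theta\nu}4 .$$
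Then $\theta\alpha\mathcal L\le1/32$. Start from $y=z=w=x^0$ and iterate
$$\begin{aligned}
v&=(1-\beta)z+\beta w,& x&=\theta v+\tfrac12w+(\tfrac12-\theta)y,\\
g&=A^*[J+U(G(Ax)-J)],& z^+&=\operatorname{prox}_{\alpha\psi}(v-\alpha g),\\
y^+&=x+\theta(z^+-v),& J^+&=J+S(G(Aw)-J).
\end{aligned}$$
Independently, set $w^+=y$ with probability $\nu$, and $w^+=w$ otherwise.

Normalize as in Section 3, and put
$$e_1=\|G(Aw)-G(Ax)\|_W^2,\qquad e_2=\|G(Ay)-G(Ax)\|_W^2,\qquad e_3=\|J-G(Aw)\|_W^2 .$$
By (6), the variance of $g$ is at most $2\mathcal L(e_1+e_3)$. For any minimizer $u$,
$$\theta(u-v)=\theta(u-x)+\tfrac12(w-x)+(\tfrac12-\theta)(y-x).$$
Apply smoothness at $x$, then Lemma 1, then (3) to these three differences. Bound $\psi(y^+)$ by convexity. The result is
$$\begin{aligned}
\mathbb E\Big[F(y^+)+\frac\theta{2\alpha}\operatorname{dist}^2(z^+)\Big]\le{}&\tfrac12F(w)+(\tfrac12-\theta)F(y)+\frac\theta{2\alpha}\operatorname{dist}^2(v)\\
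&-\frac{e_1}4-\frac{e_2}8+\frac{e_1+e_3}{16}.
\end{aligned}$$

The matrix $J^+-G(Aw)=(I-S)(J-G(Aw))$ has squared $W$-norm at most $e_3$ surely, and at most $(1-\rho)e_3$ in expectation. Therefore
$$\mathbb Ee_3^+\le(1-\rho)e_3+3\nu(e_1+e_2+e_3)=(1-\tfrac\rho2)e_3+\tfrac\rho2(e_1+e_2).$$
By (QG),
$$\frac\theta{2\alpha}\operatorname{dist}^2(v)\le(1-\beta)\frac\theta{2\alpha}\operatorname{dist}^2(z)+\frac\theta4F(w).$$

Let $\lambda=(1+\theta)/(2\nu)$, so that $\lambda\le1/\nu$, and define
$$\Psi'=F(y)+\lambda F(w)+\frac{e_3}{4\rho}+\frac\theta{2\alpha}\operatorname{dist}^2(z).$$
Combine the three estimates with $\mathbb EF(w^+)=(1-\nu)F(w)+\nu F(y)$:
$$\mathbb E\Psi'^+\le(1-\tfrac\theta2)F(y)+(\lambda-\tfrac\theta4)F(w)+(1-\tfrac\rho4)\frac{e_3}{4\rho}+(1-\beta)\frac\theta{2\alpha}\operatorname{dist}^2(z)\le(1-\beta)\Psi'.$$
Initially $\Psi'\le(1+\lambda+1/\nu)F(x^0)\le4\lambda F(x^0)$. Thus $\mathbb EF(w^k)\le4(1-\beta)^kF(x^0)$. Finally,
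$$1/\beta=96\max\{1/\rho,\sqrt{\mathcal L/(\rho\sigma)}\}\le96\sqrt{T/\rho}.\qquad∎$$

## 5. Optimal complexity for block partial gradients

Split $x$ into $b$ blocks. A *query* $(i,j,x)$ returns $\nabla_if_j(x)$, the $i$-th block of $\nabla f_j(x)$. We consider two classes of convex differentiable functions, with positive constants $m_{ij}$ or $L_{ij}$.

**Class D (diagonal smoothness, as in [1]).** Each $f_j$ is $\operatorname{diag}(m_{1j}I,\dots,m_{bj}I)$-smooth. Put
$$K=\sum_{i,j}\sqrt{\frac{m_{ij}}{n\sigma}}.$$

**Class B (block Lipschitz constants).** Each $\nabla_if_j$ is $L_{ij}$-Lipschitz in block $i$ when the other blocks are fixed. Put
$$K=\frac1{\sqrt{n\sigma}}\sum_j\Big(\sum_iL_{ij}^{1/3}\Big)^{3/2}.$$

**Theorem 3.** *In either class, for any $\psi$ and under (QG), AGJS achieves $\mathbb EF(y)-F^*\le\varepsilon(F(x^0)-F^*)$ with at most*
$$nb+\big\lceil\max\{64nb,32K\}\log(4/\varepsilon)\big\rceil$$
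*queries.*

*Proof.* For class D, compute $J^0=G(Ax^0)$ with $nb$ queries. In each iteration sample one pair $(i,j)$ with probability
$$p_{ij}=\frac1{2nb}+\frac{\sqrt{m_{ij}}}{2\sum_{i',j'}\sqrt{m_{i'j'}}}.$$
Let $S$ keep block $i$ of column $j$. Let $U=S/p_{ij}$, $W=M^{-1}$ and $\Pi=I$. Then
$$\mathbb E\|A^*UX\|^2=\sum_{i,j}\frac{\|X_{ij}\|^2}{n^2p_{ij}},\qquad\|X\|_{PW}^2=\sum_{i,j}\frac{p_{ij}\|X_{ij}\|^2}{n\,m_{ij}}.$$
So Assumption A holds with
$$\rho=\frac1{2nb},\qquad\omega=\max_{i,j}\frac{m_{ij}}{np_{ij}^2}\le4\sigma K^2,\qquad L=\max_i\frac1n\sum_jm_{ij}\le\sigma K^2 .$$
Theorem 1(a) gives the claim.

For class B, fix $j$ and a positive probability vector $(t_i)$. Decompose a vector into its blocks as $v=\sum_iv_i$. As in [14], convexity and block smoothness give
$$f_j(x+v)\le\sum_it_if_j(x+v_i/t_i)\le f_j(x)+\langle\nabla f_j(x),v\rangle+\sum_i\frac{L_{ij}}{2t_i}\|v_i\|^2 .$$
Thus $f_j$ is in class D with $m_{ij}=L_{ij}/t_i$. The choice $t_i\propto L_{ij}^{1/3}$ gives $\sum_i\sqrt{m_{ij}}=(\sum_iL_{ij}^{1/3})^{3/2}$. ∎

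The next theorem shows that this bound, including the reduction from class B to class D, loses only an absolute constant.

**Theorem 4.** *Fix either class, with any constants such that $K\ge18nb$, and fix $N\ge0$. There exist block dimensions, a linear subspace $\mathcal V$, and a distribution over convex quadratics $(f_1,\dots,f_n)$ in the class with the following property.*

*Let $\psi$ equal $\frac\sigma2\|x\|^2$ on $\mathcal V$ and $+\infty$ elsewhere. The gap $F(0)-F^*$ is the same positive number for all instances. Every randomized algorithm that makes at most $N$ queries outputs a point $\hat x$ with*
$$\mathbb E[F(\hat x)-F^*]\ge\frac1{48}\,e^{-32N/K}\,(F(0)-F^*).$$
*This holds even if the algorithm knows $\psi$ and each query also returns $f_j(x)$.*

Consequently, for $K\ge18nb$ and $\varepsilon\le1/100$, the dimension-free minimax query complexity of both classes is $\Theta(K\log(1/\varepsilon))$.

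## 6. Proof of Theorem 4

We replace Nesterov's chain quadratic [15] by a quadratic on a tree of words. A query to block $i$ can append only the letter $i$ to a known word. An algorithm therefore discovers only subsequences of its query sequence, whereas the minimizer is spread over all words. Notation in this section is local.

### 6.1 Random words as subsequences

**Lemma 3.** *Let $\mathbf u$ be a sequence of length $N$ over a finite alphabet $I$. Let $\iota_1,\iota_2,\dots$ be independent letters with law $q$. Let $\tau$ be the least $k$ such that $\iota_1\cdots\iota_k$ is not a subsequence of $\mathbf u$. Then*
$$\mathbb E\tau\le\frac{2(N+|I|)}{(\sum_i\sqrt{q_i})^2}.$$

*Proof.* For $0\le t\le N$, let $T_t$ be the value of $\mathbb E\tau$ for the suffix $u_{t+1}\cdots u_N$. Set $T_{N+1}=0$. Then $\delta_t=T_t-T_{t+1}\ge0$.

Let $\operatorname{next}_i(t)$ be the first position after $t$ that holds $i$, or $N+1$ if there is none. Matching letters greedily gives $T_t=1+\sum_iq_iT_{\operatorname{next}_i(t)}$. Equivalently,
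$$1=\sum_iq_i\sum_{t\le t'<\operatorname{next}_i(t)}\delta_{t'} .$$
Multiply by $\delta_t$ and sum over $0\le t\le N$. The left side becomes $T_0$.

Suppose that $i$ occurs $N_i$ times in $\mathbf u$. The level sets of $\operatorname{next}_i$ partition $\{0,\dots,N\}$ into $N_i+1$ intervals. Each interval $C$ contributes to the coefficient of $q_i$ the amount
$$\sum_{t,t'\in C,\ t\le t'}\delta_t\delta_{t'}\ge\frac12\Big(\sum_{t\in C}\delta_t\Big)^2.$$
Two applications of the Cauchy–Schwarz inequality now give
$$T_0\ge\frac{T_0^2}2\sum_i\frac{q_i}{N_i+1}\ge\frac{T_0^2}2\cdot\frac{(\sum_i\sqrt{q_i})^2}{N+|I|}.\qquad∎$$

### 6.2 A quadratic on a tree

Let $I$ be a nonempty set of blocks, with constants $\ell_i>0$. Put
$$s_k=\sum_{i\in I}\ell_i^{k/3}\quad(k=1,2,3),\qquad\kappa(I)=s_1^{3/2}/\sqrt\sigma .$$
Assume that
$$s_1\ell_i^{2/3}\ge32\sigma\quad\text{for all }i\in I.\tag{7}$$

**Parameters.** Define
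$$q_i=\frac{\ell_i^{2/3}}{s_2},\qquad\frac1{D_i}=\frac{2q_i}{\ell_i}+\frac2{s_3},\qquad\gamma=\Big(\sigma\sum_i\frac{q_i}{D_i}\Big)^{1/2},\qquad a_i=\frac{2\sigma}{\gamma D_i},\qquad r_i=\frac1{1+a_i}.$$
We have $\gamma^2=2\sigma(s_1/s_2^2+1/s_3)$, and $s_2^2\le s_1s_3$ by Cauchy–Schwarz. Hence
$$\frac{\sqrt{2\sigma s_1}}{s_2}\le\gamma\le\frac{2\sqrt{\sigma s_1}}{s_2},\qquad\sum_iq_ia_i=2\gamma.\tag{8}$$
Since $s_2/s_3\le\ell_{\min}^{-1/3}$, assumption (7) gives
$$a_i=\frac{4\sigma}{\gamma s_2}\Big(\ell_i^{-1/3}+\frac{s_2}{s_3}\Big)\le\frac{8\sigma\,\ell_{\min}^{-1/3}}{\sqrt{2\sigma s_1}}\le1 .$$
Thus $r_i\in[\frac12,1)$. The number $\mu=\sum_iq_i(1-r_i)=\sum_iq_ia_ir_i$ therefore satisfies $\gamma\le\mu\le\frac12$.

Put $t=\sum_iq_ir_i^2<1$, and choose an integer $H>N+1$ with $t^{H-N-1}\le\frac14$.

**Variables.** Let $\mathcal T$ be the set of nonempty words over $I$ of length at most $H$. Let $\mathcal T_i$ be the set of those ending in $i$, and write $D_w=D_i$ for $w\in\mathcal T_i$.

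Block $i\in I$ holds two vectors, $\xi^i\in\mathbb R^{\mathcal T}$ and $\zeta^i\in\mathbb R^{\mathcal T_i}$. Let $\zeta\in\mathbb R^{\mathcal T}$ be the concatenation of the $\zeta^i$. Put
$$c_i=\sqrt{\ell_i/s_3},\qquad\bar\xi=\sum_ic_i\xi^i,\qquad\mathcal V=\{x:\ \xi^i=c_i\zeta\text{ for all }i\in I\}.$$
On $\mathcal V$ we have $\bar\xi=\zeta$ and $\|x\|^2=2\|\zeta\|^2$.

**The function.** For $w\in\mathcal T$, let
$$R_w(x)=\sqrt{D_w}\,\bar\xi_w-\sum_{i:\,wi\in\mathcal T}\sqrt{q_iD_i}\,\zeta_{wi}.$$
Let $\lambda_w=\gamma/\mu$ if $|w|<H$, and $\lambda_w=\gamma$ if $|w|=H$. Define
$$\varphi(x)=\frac12\sum_{w\in\mathcal T}\lambda_wR_w(x)^2-\gamma\sum_{i\in I}\sqrt{q_iD_i}\,\zeta_i .$$
In the last sum, $\zeta_i$ is the coordinate of the one-letter word $i$.

**Lemma 4.** *Let $x^*$ minimize $\varphi+\frac\sigma2\|\cdot\|^2$ on $\mathcal V$, and let $\Delta_0$ be the objective gap at $0$. Given a sequence $\mathbf u$ over $I$, call a coordinate* discovered *if its word is a subsequence of $\mathbf u$. Let $Z_{\mathbf u}$ be the span of the discovered coordinates. Then:*

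1. *$\nabla_i\varphi$ is $\ell_i$-Lipschitz in block $i$.*
2. *If $x\in Z_{\mathbf u}$, then $\nabla_i\varphi(x)$, padded with zeros, lies in $Z_{\mathbf ui}$.*
3. *If $|\mathbf u|\le N$, then*
$$\frac\sigma2\operatorname{dist}^2(x^*,Z_{\mathbf u})\ge\frac{\Delta_0}4\exp\Big(-\frac{16(|\mathbf u|+|I|)}{\kappa(I)}\Big).$$

*Proof.* (1) The linear map $\xi^i\mapsto(R_w)_w$ has squared norm at most $c_i^2\max_kD_k\le\ell_i/2$. The map $\zeta^i\mapsto(R_w)_w$ has squared norm at most $q_iD_i\le\ell_i/2$. Their concatenation has squared norm at most $\ell_i$, and every $\lambda_w$ is at most $1$.

(2) The set of subsequences of $\mathbf u$ is closed under taking prefixes. So $R_w(x)=0$ unless $w$ is a subsequence of $\mathbf u$. For nonempty $w$, the derivatives of $\varphi$ in $\xi^i_w$ and in $\zeta_{wi}$ are multiples of $R_w(x)$. The only other coordinate in block $i$ is $\zeta_i$, which $\mathbf ui$ discovers.

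(3) Define $\pi_\emptyset=1$ and $\pi_{wi}=\sqrt{q_i}\,r_i\pi_w$. We claim that the minimizer is given by
$$\zeta_w^*=\pi_w/\sqrt{D_w}.$$
At this point $R_w=\mu\pi_w$ for $|w|<H$, and $R_w=\pi_w$ for $|w|=H$. So $\lambda_wR_w=\gamma\pi_w$ in both cases. Parametrize $\mathcal V$ by $\zeta$. The derivative of the objective in $\zeta_{wi}$, including the case of empty $w$, is
$$\frac{2\sigma\pi_{wi}}{\sqrt{D_i}}+\gamma\sqrt{D_i}\,\pi_{wi}-\gamma\sqrt{q_iD_i}\,\pi_w=\gamma\sqrt{q_iD_i}\,\pi_w\,(a_ir_i+r_i-1)=0 .$$
This proves the claim. The minimum value of the quadratic is half the value of its linear term at $x^*$. Hence
$$0<\Delta_0=\frac\gamma2\sum_iq_ir_i\le\frac\gamma2.$$

Call a word *minimal* if it is not a subsequence of $\mathbf u$ but all its proper prefixes are. Minimal words have length at most $N+1$. Their sets of proper extensions are pairwise disjoint and consist of undiscovered words. The proper extensions of a minimal word $w$ contribute to $\frac\sigma2\operatorname{dist}^2(x^*,Z_{\mathbf u})$ the amount
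$$\pi_w^2\Big(\sigma\sum_i\frac{q_ir_i^2}{D_i}\Big)\frac{1-t^{H-|w|}}{1-t}.$$
Since $r_i\ge\frac12$,
$$\sigma\sum_i\frac{q_ir_i^2}{D_i}=\frac\gamma2\sum_iq_ir_i(1-r_i)\ge\frac\gamma6\sum_iq_i(1-r_i^2)=\frac\gamma6(1-t).$$
So the contribution of $w$ is at least $\gamma\pi_w^2/8\ge\Delta_0\pi_w^2/4$.

Let $\tau$ be the bounded stopping time of Lemma 3. Jensen's inequality, Wald's identity and (8) give
$$\sum_{w\text{ minimal}}\pi_w^2=\mathbb E\prod_{k\le\tau}r_{\iota_k}^2\ge\exp\Big(-2\,\mathbb E\tau\sum_iq_i\log(1+a_i)\Big)\ge e^{-4\gamma\mathbb E\tau}.$$
Finally, $(\sum_i\sqrt{q_i})^2=s_1^2/s_2$. Lemma 3 and (8) therefore give $4\gamma\,\mathbb E\tau\le16(|\mathbf u|+|I|)/\kappa(I)$. ∎

### 6.3 Combining trees

*Class D.* For each pair $(i,j)$ with $\sqrt{m_{ij}/(n\sigma)}\ge9$, assign to $f_j$ a tree with $I=\{i\}$ and $\ell_i=m_{ij}/n$. Condition (7) holds.

*Class B.* For each $j$, put $\ell_i=L_{ij}/n$. Choose $I\subseteq\{1,\dots,b\}$ to maximize $\kappa(I)-9|I|$, where $\kappa(\emptyset)=0$. If $I$ is nonempty, assign its tree to $f_j$. Comparison with the empty set and with the full set gives
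$$\kappa(I)\ge9|I|,\qquad\kappa(I)\ge\kappa(\{1,\dots,b\})-9b .$$
For $i\in I$, maximality and the convexity of $s\mapsto s^{3/2}$ give
$$9\le\kappa(I)-\kappa(I\setminus\{i\})\le\tfrac32\,s_1^{1/2}\ell_i^{1/3}/\sqrt\sigma .$$
This implies (7).

In both classes we obtain trees indexed by $g$, with alphabets $I_g$ and values $\kappa_g$, such that
$$\kappa_g\ge9|I_g|,\qquad K':=\sum_g\kappa_g\ge K-9nb\ge K/2 .$$

Give each tree its own coordinates, and let $\mathcal V$ be the product of the trees' subspaces. A block that is left empty can be given a dummy coordinate, which we ignore. Rescale the linear term of tree $g$ so that its initial gap is $\kappa_g$. This preserves Lemma 4, because both sides of part 3 scale quadratically.

Let $f_j$ be $n$ times the sum of the functions $\varphi$ assigned to it. By Lemma 4(1), these functions belong to the required class. For class D we also use that $f_j$ is separable across blocks. The total initial gap is $F(0)-F^*=K'$.

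A query pair $(i,j)$ concerns at most one tree. For a sequence $\mathbf u$ of query pairs, let $Z_{\mathbf u}$ be the product of the trees' discovered subspaces. By Lemma 4(2),
$$x\in Z_{\mathbf u}\ \Longrightarrow\ \nabla_if_j(x)\in Z_{\mathbf u,(i,j)}.\tag{9}$$
Suppose that $|\mathbf u|\le N$ and that tree $g$ receives $N_g$ of these queries. Lemma 4(3), the bound $e^{-16/9}>\frac16$ and Jensen's inequality give
$$\frac\sigma2\operatorname{dist}^2(x^*,Z_{\mathbf u})\ge\frac1{24}\sum_g\kappa_ge^{-16N_g/\kappa_g}\ge\frac{K'}{24}e^{-16N/K'}\ge\frac{K'}{24}e^{-32N/K}.\tag{10}$$

### 6.4 Arbitrary randomized algorithms

We now hide the coordinates by random rotations, as in [16], choosing rotations that preserve $\psi$. Queries in unexplored directions are treated as fresh Gaussian vectors, an idea related to the block Krylov reduction in [17].

**Replication.** Let $d_0$ be the dimension of the instance above, and put $p=2(N+1)d_0$. Replace every coordinate by a row in $\mathbb R^p$, so that points become $d_0\times p$ matrices. Apply the quadratic terms and the constraint to every column. Apply the linear terms to the first column only. The smoothness constants and the initial gap are unchanged, and the minimizer becomes $x^*e_1^\top$.

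**Rotation.** In tree $g$, call $\zeta^i$ and each restriction $\xi^k|_{\mathcal T_i}$ a *slot of type $(g,i)$*. Each such slot is a copy of $\mathbb R^{\mathcal T_i\times p}$ and lies in a single block.

For each type, draw an independent Haar-distributed orthogonal map of this space. Let $Q$ apply that map to every slot of the type. Then $Q$ preserves the blocks and the norm. It also preserves $\mathcal V$, whose equations $\xi^k|_{\mathcal T_i}=c_k\zeta^i$ relate slots of the same type. Hence $\psi\circ Q=\psi$.

The random instance is $(f_j\circ Q)_j$, and it lies in the same class. The answer to a query $(i,j,x)$ consists of $f_j(Qx)$ and $Q^\top\nabla_if_j(Qx)$.

**Revealing $Q$ gradually.** Condition on the algorithm's random seed. For each type, maintain the subspace on which its orthogonal map has been revealed, together with the image $\mathcal Y$ of that subspace. By Haar invariance, conditionally on the past, the map is a uniformly random isometry between the two orthogonal complements. We can therefore generate the interaction, with the correct law, by two rules.

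* To apply the map to a vector with a nonzero unrevealed component, take a fresh standard Gaussian element of the slot space. Send the normalized component to the normalized projection of this Gaussian onto $\mathcal Y^\perp$. This adds the Gaussian to $\mathcal Y$.
* To apply the inverse map to a vector $y\notin\mathcal Y$, give its normalized component in $\mathcal Y^\perp$ a uniformly random unit preimage in the unrevealed subspace. This adds $y$ to $\mathcal Y$.

At the end, apply $Q$ to the output $\hat x$ by the first rule. Each space $\mathcal Y$ is thus spanned by Gaussians and by slots of the gradients $\nabla_if_j(Qx)$ computed so far.

We apply $Q$ to at most $N+1$ points. So we may draw in advance all Gaussians that the first rule could need, namely $N+1$ per slot. Together they have $(N+1)d_0=p/2$ rows. Let $\Gamma\subset\mathbb R^p$ be the span of these rows. By rotational invariance,
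$$\mathbb E\operatorname{dist}^2(e_1,\Gamma)=\tfrac12 .$$

**Invariant.** *After the query sequence $\mathbf u$, every element of every $\mathcal Y$ has all its undiscovered rows in $\Gamma$.*

This statement is well defined because all slots of one type have the same discovered words. It holds for the Gaussians by the definition of $\Gamma$.

Assume that it holds before a query $(i,j,x)$. Then $Qx=x'+x''$, where all columns of $x'$ lie in $Z_{\mathbf u}$ and all rows of $x''$ lie in $\Gamma$. By (9), all columns of $\nabla_if_j(x')$ lie in $Z_{\mathbf u,(i,j)}$. For the columns without a linear term, this follows by applying (9) at the column and at $0$ and subtracting.

The difference $\nabla_if_j(x'+x'')-\nabla_if_j(x')$ is obtained from $x''$ by left multiplication with a matrix. Its rows therefore lie in $\Gamma$. This proves the invariant.

**Conclusion.** Let $\mathbf u$ be the final query sequence. All undiscovered rows of $Q\hat x$ lie in $\Gamma$, so
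$$\|Q\hat x-x^*e_1^\top\|^2\ge\operatorname{dist}^2(x^*,Z_{\mathbf u})\,\operatorname{dist}^2(e_1,\Gamma).$$
Inequality (10) holds for every $\mathbf u$, so no independence between $\mathbf u$ and $\Gamma$ is needed. The objective is $\sigma$-strongly convex, and therefore
$$\mathbb E[F(\hat x)-F^*]\ge\frac{K'}{24}e^{-32N/K}\cdot\frac12=\frac1{48}e^{-32N/K}(F(0)-F^*).$$
Averaging over the seed proves Theorem 4. ∎
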